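\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}_p}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}

\title{\bf Chains with complete connections: An $\ell^p$ Dobrushin criterion and its exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the one-sided Dobrushin criterion of Fern\'andez and Maillard to a family of criteria indexed by $p\in[1,\infty[$. They involve the largest $\ell^p$ operator norm $\rho_p$ of the signed, configuration-dependent influence matrix, and the largest total divergence $\Gamma_p$ caused by changing one letter. We prove: (i) Uniqueness and loss-of-memory theorems for metric alphabets when $\rho_p^{\,p}e^{\Gamma_p}<1$. The Dobrushin sum may be arbitrarily large and, for stationary chains, infinite. (ii) Exactness of the criterion. For every $p>1$, the bounds $\rho_p\le\rho$ and $\Gamma_p\le\Gamma$ force a continuous two-letter kernel to have a unique stationary chain if and only if $\rho^pe^{\Gamma}\le1$. (iii) A change of behavior at $p=2$. At a given level of non-nullness, smallness of $\rho_p$ alone implies uniqueness of the stationary chain if and only if $p\le2$.
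\end{abstract}

\section{Introduction}

A \emph{chain with complete connections} is a discrete-time process whose transition probabilities may depend on the whole past. Since Bramson and Kalikow (1993) it is known that continuous and positive transition probabilities can be shared by several chains. There are two main kinds of criteria excluding such a phase transition. The first asks that the variations of the kernel decay fast enough, roughly as $n^{-1/2}$ (Johansson and \"Oberg, 2003; Johansson, \"Oberg and Pollicott, 2012; Berger, Conache, Johansson and \"Oberg, 2023). This exponent is optimal (Berger, Hoffman and Sidoravicius, 2018). The second is the one-sided Dobrushin criterion of Fern\'andez and Maillard (2005). It imposes no rate of decay, and asks instead that the worst-case influences of the past sites add up to less than one.

Hulse (2006) showed that uniqueness can fail when this sum is at most $1+\eps$, and the criterion is still used in its original form (Chazottes, Gallo and Takahashi, 2023; Alquier and Doukhan, 2026). The sum, however, discards two pieces of information. It ignores the signs of the influences, and it lets each influence take its worst value at a different configuration. In this paper we keep both. We regard the influences at a given configuration as one operator on $\ell^p$, and call $\rho_p$ its largest norm. A second quantity, $\Gamma_p$, measures how well a change of one letter can be detected from the future.

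Our results are of three types. First, we prove uniqueness theorems under the condition
\[
\rho_p^{\,p}\,e^{\Gamma_p}<1 .
\]
The criterion of Fern\'andez and Maillard, with its block and non-stationary versions, is contained in the case $p=1$ (Remark \ref{r.fm}). Second, we show that for each $p>1$ the curve $\rho^pe^\Gamma=1$ is the exact boundary of the uniqueness region, already for stationary kernels on two letters. The stationary chain is unique on the curve, and at every point beyond it there is a phase transition. In particular the natural guess that $\rho_p<1$ suffices is false. We also find the exponents for which non-nullness can replace the bound on $\Gamma_p$. Third, we obtain loss of memory throughout the new regime, with the same power-law rates as the influences themselves.

Several ideas come from the theory of Gibbs measures. General matrix norms of the nonnegative Dobrushin matrix were used by Dyer, Goldberg and Jerrum (2009). The case $p=1$ of our condition is a one-sided form of the path coupling condition of Bubley and Dyer (1997). Spectral conditions that exploit signs were found for Ising models by Bauerschmidt and Bodineau (2019) and by Eldan, Koehler and Zeitouni (2022). Closest to our case $p=2$ is the work of Anari, Jain, Koehler, Pham and Vuong (2024). They prove rapid mixing of Glauber dynamics when the Hessian of the Hamiltonian has sufficiently small operator norm at every configuration. The proofs of these spectral conditions concern reversible dynamics and are not used here.

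Our approach follows the dusting argument of Fern\'andez and Maillard, but measures the oscillations in $L^q$ of the chain instead of uniformly. The factor $e^{\Gamma_p}$ is the cost of the change of measure that this requires. The counterexamples use a hierarchy of averages over longer and longer windows, as do those of Bramson and Kalikow and of Hulse. Their main new feature is that each scale averages only the residual left by the smaller ones, which makes the operator norms summable.

\section{Preliminaries}

Each site $i\in\Z$ carries an alphabet $(E_i,d_i)$. This is a bounded separable metric space with at least two points, endowed with its Borel $\sigma$-algebra. We work on the full product $\Omega=\prod_iE_i$. We fix $p\in[1,\infty[$, denote by $q$ the conjugate exponent, and use the following notation.

\begin{itemize}
\item $x^{j,b}$ is the configuration $x$ with $x_j$ replaced by $b$. The $\sigma$-algebras $\F_{<i}$ and $\F_{\le i}$ are generated by the sites $<i$ and $\le i$.
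\item $\delta_j(h)=\sup|h(x^{j,b})-h(x)|/d_j(x_j,b)$ is the oscillation of $h$ at $j$, and $\delta(h)=(\delta_j(h))_j$. For a finite interval $\Lambda$, $\mathcal B(\Lambda)$ is the space of functions of $x_\Lambda$ with finite oscillations.
\item For probability measures $Q\ll P$, we write $\D(Q\|P)=\int(dQ/dP)^p\,dP-1$. If $p>1$ and $Q\not\ll P$ we set $\D=\infty$. We set $\mathcal D_1=0$ in all cases. The function $\D$ is jointly convex.
\item The slope of a Lipschitz function $u$ on $E_i$ is $|\nabla u|(a)=\sup_{b\ne a}|u(b)-u(a)|/d_i(a,b)$. Given a probability $P$ on $E_i$, $[u]_P$ is the $L^q(P)$ norm of the slope. For $q=\infty$ we take the supremum over all of $E_i$. For a signed measure $v$ of total mass zero,
\[
\|v\|_P=\sup\{v(u):[u]_P\le1\},\qquad \|v\|=\sup_P\|v\|_P\le|v|(E_i)\diam E_i .
\]
\end{itemize}
For $p=1$, and for two-letter alphabets, both norms are the Vaserstein--Kantorovich--Rubinstein norm. The map $(v,P)\mapsto\|v\|_P^p$ is jointly convex. Indeed, for $p>1$ it equals $p\,\sup_u\{v(u)-[u]_P^q/q\}$.

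A \emph{left interval-specification} (LIS) $f$ is determined by its singletons. These are probability kernels $f_i(\,\cdot\mid x)$ on $E_i$ that are $\F_{<i}$-measurable in $x$. For $\Lambda=[l,m]$, $f_\Lambda h(\xi)$ is the mean of $h$ when the letters in $\Lambda$ are drawn successively from the past $\xi_{<l}$. A \emph{chain} consistent with $f$ is a probability measure on $\Omega$ under which $x_i$ has conditional law $f_i$ given $\F_{<i}$, for all $i$. We put
\begin{gather*}
\Delta_{ij}(x,b)=f_i(\,\cdot\mid x^{j,b})-f_i(\,\cdot\mid x),\qquad
\alpha_{ij}=\sup_{x,\;b\neq x_j}\frac{\|\Delta_{ij}(x,b)\|}{d_j(x_j,b)},\\
\var_l(f_i)=\sup\bigl\{\|f_i(\,\cdot\mid x)-f_i(\,\cdot\mid y)\|:x_k=y_k\text{ for }k\ge l\bigr\}.
\end{gather*}
We call $f$ \emph{continuous} if $\var_l(f_i)\to0$ as $l\to-\infty$ for each $i$. It is \emph{stationary} if its alphabets and kernels are shift-invariant. It is \emph{uniformly non-null} if the alphabets are finite and $\inf_{i,a,x}f_i(a\mid x)>0$.

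\begin{defi}[Sensitivity norm and divergence]
The number $\rho_p$ is the least $\rho\in[0,\infty]$ such that
\begin{equation}\label{e.rho}
\sum_i\Bigl\|\sum_{j<i}t_j\,\Delta_{ij}(x,y_j)\Bigr\|^p_{f_i(\cdot\mid x)}\le\rho^p\sum_j|t_j|^p\,d_j(x_j,y_j)^p
\end{equation}
for all $x,y\in\Omega$ and all finitely supported real sequences $t$. Moreover
\begin{equation}\label{e.gamma}
\Gamma_p=\sup_{j,x,b}\ \sum_{i>j}\D\bigl(f_i(\,\cdot\mid x^{j,b})\,\big\|\,f_i(\,\cdot\mid x)\bigr).
\end{equation}
\end{defi}

By a \emph{two-letter} LIS we mean one with $E_i=\{0,1\}$ and the discrete metric. In this case let $g_i=f_i(1\mid\cdot\,)$ and $J_{ij}(x)=g_i(x^{j,1})-g_i(x^{j,0})$. Then
\begin{equation}\label{e.binary}
\rho_p=\sup_x\|J(x)\|_{\ell^p\to\ell^p},\qquad
\Gamma_2=\sup_{j,x}\sum_{i>j}\frac{J_{ij}(x)^2}{g_i(x)(1-g_i(x))},
\end{equation}
while $\alpha_{ij}=\sup_x|J_{ij}(x)|$. For a stationary LIS, every $\rho_p$ is at most the Dobrushin sum $\sum_{j<0}\alpha_{0j}$.

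\begin{defi}[$\ell^p$ Dobrushin condition]
A LIS satisfies $(\mathrm D_p)$ if $\rho_p^{\,p}e^{\Gamma_p}<1$. When $p>1$ and the LIS is uniformly non-null, we only require $\rho_p^{\,p}e^{\Gamma_p}\le1$.
\end{defi}

\section{Uniqueness results}

\begin{theo}[One-sided $\ell^p$ Dobrushin]\label{t.main}
Let $f$ be a continuous LIS that satisfies $(\mathrm D_p)$ for some $p\in[1,\infty[$.
\begin{enumerate}[\bf(a)]
\item If $\sum_{i\le0}(\diam E_i)^p<\infty$, there is at most one consistent chain.
\item If the diameters are bounded and $\alpha_{ij}\le a_{i-j}$ with $\sum_{k\ge1}a_k<\infty$, there is at most one consistent chain.
\item If $f$ is stationary, there is at most one stationary consistent chain.
\end{enumerate}
\end{theo}

No smallness of $\sum a_k$ is required in (b). Part (a) is meant to be applied after multiplying the metrics by summable weights, as in the next remark.

\begin{rema}\label{r.fm}
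Fern\'andez and Maillard consider one alphabet $(E,d)$ and a partition of $\Z$ into finite intervals $V$. They assume that $f_V(A\mid\cdot\,)$ is continuous for every event $A$ in $V$. They use a nonnegative matrix $\bar\alpha$ such that $\delta_j(f_Vh)\le\sum_{i\in V}\delta_i(h)\bar\alpha_{ij}$ for $h\in\mathcal B(V)$. Suppose that $\sup_i\sum_j\bar\alpha_{ij}<\lambda<1$, and let
\[
\pi=\sum_{n\ge0}\lambda^{-n}\pi^0\bar\alpha^n,\qquad\pi^0_i=2^{-|i|}.
\]
This row vector is positive and summable, and $\pi\bar\alpha\le\lambda\pi$. Regard each $V$ as one site, with metric $\sum_{i\in V}\pi_i\,d(x_i,y_i)$. Changing letters one at a time shows that $\rho_1\le\lambda$. It also bounds the variations of $f_V$ by $\diam E\sum_{i\in V}\pi_i\sum_{j<l}\bar\alpha_{ij}$, which tends to zero as $l\to-\infty$. As $\Gamma_1=0$, part (a) gives their theorem on $E^\Z$.

Their arXiv version only asks that $\sum_j\bar\alpha_{ij}<1$ for each $i$, but some uniformity is needed. A two-letter Markov LIS that changes letter at time $i$ with probability $2^{-|i|-2}$ has this property and admits several chains.
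\end{rema}

The next theorem shows that the condition cannot be weakened at any point.

\begin{theo}[Exact threshold]\label{t.sharp}
Let $1<p<\infty$ and $\rho,\Gamma\in\,]0,\infty[$. The following statements are equivalent.
\begin{enumerate}[\bf(a)]
\item Every continuous stationary two-letter LIS with $\rho_p\le\rho$ and $\Gamma_p\le\Gamma$ has exactly one stationary chain.
\item $\rho^pe^{\Gamma}\le1$.
\end{enumerate}
\end{theo}

The kernels that we construct beyond the threshold are uniformly non-null, but their infimum is small. If this infimum is prescribed, the role of $\Gamma_p$ depends on the exponent.

\begin{theo}[Critical exponent]\label{t.exp}
\leavevmode
\begin{enumerate}[\bf(a)]
\item Let $1\le p\le2$. A two-letter LIS with $g_i(1-g_i)\ge c>0$ for all $i$ satisfies $(\mathrm D_p)$ as soon as $\rho_p\exp\bigl(\rho_p^2/(qc)\bigr)<1$.
\item Let $2<p<\infty$ and $\eps>0$. There is a continuous stationary two-letter LIS with $|g_0-\frac12|\le\eps$ and $\rho_p\le\eps$ that has several stationary chains.
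\end{enumerate}
\end{theo}

Finally, one can remove neither the summability in Theorem \ref{t.main}(b) nor the restriction to stationary chains in Theorem \ref{t.main}(c).

\begin{theo}[Non-stationary chains]\label{t.nonstat}
Let $1<p<\infty$ and $\eps>0$. There is a continuous stationary two-letter LIS with $|g_0-\frac12|\le\eps$, $\rho_p\le\eps$ and $\Gamma_p\le\eps$ that has a non-stationary chain.
\end{theo}

\begin{rema}
Here is a kernel covered by Theorem \ref{t.main} and by none of the earlier criteria quoted in the introduction. For $N=2^k$, the Rudin--Shapiro signs satisfy $|\sum_{l=1}^Ns_le^{\mathrm il\theta}|\le\sqrt{2N}$ for all $\theta$ (Rudin, 1959). Let
\[
Z^{(k)}=N^{-1/2}\sum_{l=1}^Ns_l\,(2x_{-N-l}-1),\qquad g_0=\frac12+\frac1{40}\sum_{k\ge1}k^{-2}\sin Z^{(k)}.
\]
By Taylor's formula, the matrix $J$ of $\sin Z^{(k)}$ is a diagonal contraction times a convolution of norm at most $2\sqrt2$, plus a matrix of norm at most $2$. Hence $\rho_2\le1/5$, and Theorem \ref{t.exp}(a) applies. The Dobrushin sum is infinite, and the $n$-th variation is of order $1/\log n$.
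\end{rema}

\begin{rema}
Our construction for Theorem \ref{t.sharp} gives no bound on the Dobrushin sum. We do not know whether the threshold is the same among kernels for which this sum is finite.
\end{rema}

\section{Results on loss of memory and mixing properties}

\begin{theo}[Loss of memory]\label{t.mem}
Let $f$ be a continuous LIS that satisfies $(\mathrm D_p)$. The following bounds hold for all $\Lambda=[l,m]$, $h\in\mathcal B(\Lambda)$ and $\xi,\eta\in\Omega$.
\begin{enumerate}[\bf(i)]
\item There is a constant $C$, depending only on $f$ and $p$, such that
\begin{equation}\label{e.mem1}
|f_\Lambda h(\xi)-f_\Lambda h(\eta)|\le C\,\|\delta(h)\|_q\Bigl(\sum_{i\in\Lambda}\var_l(f_i)^p\Bigr)^{1/p}.
\end{equation}
If $\rho_p^{\,p}e^{\Gamma_p}<1$, one can take $C=(1-\rho_pe^{\Gamma_p/p})^{-1}$.
\item If $\alpha_{ij}\le a_{i-j}$ with $a$ summable, there is a summable sequence $\bar a$, depending only on $f$, $p$ and $a$, such that
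\begin{equation}\label{e.mem2}
|f_\Lambda h(\xi)-f_\Lambda h(\eta)|\le\sum_{k\in\Lambda}\sum_{j<l}\delta_k(h)\,\bar a_{k-j}\,d_j(\xi_j,\eta_j).
\end{equation}
If $a_n=O(n^{-\beta})$ with $\beta>1$, then $\bar a_n=O(n^{-\beta})$. If $a$ decays exponentially, so does $\bar a$.
\end{enumerate}
\end{theo}

\begin{rema}
Let $\mu$ be a consistent chain and let $h'$ be bounded and $\F_{<l}$-measurable. Since $\mu(hh')=\mu(h'f_\Lambda h)$, the covariance of $h$ and $h'$ is at most $\mu(|h'|)$ times the supremum of either bound.

Suppose now that $f$ is stationary on a finite alphabet. By Kantorovich duality, \eqref{e.mem1} shows that the $\bar d$-distance between the laws of the next $n$ letters tends to zero, uniformly in the two pasts. The stationary chain is thus very weak Bernoulli, and so isomorphic to a Bernoulli shift (Ornstein, 1974). Berger, Conache, Johansson and \"Oberg (2023) found a kernel with several chains of which only one is stationary, and that one is not weakly mixing. Theorem \ref{t.nonstat} shows that it can be Bernoulli.
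\end{rema}

\section{Proofs on loss of memory and uniqueness}

\subsection{Dusting in $L^q$}

Assume $(\mathrm D_p)$ and write $\rho=\rho_p$, $\Gamma=\Gamma_p$. Fix $\Lambda=[l,m]$, $h\in\mathcal B(\Lambda)$, two pasts $\xi,\eta$ and $s\in[0,1]$. For $i\in\Lambda$ and a configuration $x$ on $\Lambda$, let
\[
K_i(\,\cdot\mid x)=(1-s)f_i(\,\cdot\mid\xi_{<l}\,x)+sf_i(\,\cdot\mid\eta_{<l}\,x).
\]
By joint convexity, these kernels obey the bounds \eqref{e.rho} and \eqref{e.gamma} on $\Lambda$ with the same $\rho$ and $\Gamma$. Let $\mathbb P_s$ be the law that they generate. We write $\|\cdot\|_{L^q}$ for its $L^q$ norm, understood as the supremum over all configurations if $q=\infty$.

Define $R_m=h$ and $R_{i-1}=K_i(R_i)$, so that $R_i$ is a function of $x_l,\dots,x_i$. Whenever a measure on $E_i$ or a slope is applied to $R_i$, it acts on the last variable. All oscillations of the $R_i$ are finite, because $\delta_j(R_{i-1})\le\delta_j(R_i)+\rho\,\delta_i(R_i)$. Put
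\begin{gather*}
r_i(x)=[R_i(x_{<i},\cdot\,)]_{K_i(\cdot\mid x)},\qquad\sigma_i=\|r_i\|_{L^q}=\bigl\|\,|\nabla R_i|(x_i)\bigr\|_{L^q},\\
w_j(x)=\sup_{b\ne x_j}\frac1{d_j(x_j,b)}\Bigl|\sum_{i>j}\bigl(K_i(\,\cdot\mid x^{j,b})-K_i(\,\cdot\mid x)\bigr)\bigl(R_i(x_{<i},\cdot\,)\bigr)\Bigr|.
\end{gather*}
These functions are measurable, as the suprema can be taken over countable dense sets. We set $\sigma_i=0$ outside $\Lambda$.

\begin{lemm}[Dusting lemma]\label{l.dust}
There is a constant $\kappa$, depending only on $f$ and $p$, such that $\kappa\rho<1$ and
\[
\sigma_j\le\delta_j(h)+\kappa\,\|w_j\|_{L^q}\qquad(j\in\Lambda).
\]
If $\rho^pe^\Gamma<1$, one can take $\kappa=\kappa_0:=e^{\Gamma/p}$.
\end{lemm}

\begin{proof}
Fix $x_{<j}$. A superscript $a$ indicates that $x_j$ is set equal to $a$, and $P^a$ is the resulting law of the letters after $j$. For two letters $a\ne b$, the differences $\Phi_i=R_i^b-R_i^a$ satisfy, for $i>j$,
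\begin{equation}\label{e.two}
\Phi_{i-1}=K_i^b(\Phi_i)+(K_i^b-K_i^a)(R_i^a)=K_i^a(\Phi_i)+(K_i^b-K_i^a)(R_i^b).
\end{equation}
Iterating the first identity we obtain
\begin{equation}\label{e.first}
|\Phi_j|/d_j(a,b)\le\delta_j(h)+P^b(w_j^a).
\end{equation}
This proves the lemma for $p=1$. From now on $p>1$.

Consider any law $Q$ that uses at each site $i>j$ either $K_i^a$ or $K_i^b$, the choice depending on the preceding letters. For $c\in\{a,b\}$ let $L=dQ/dP^c$. Let $\Gamma^c$ be the sum over $i$ of the divergence $\D(\,\cdot\,\|K_i^c)$ of the kernel used at $i$. We integrate from the last site to the first and use $(1+t)e^{-t}\le1$. This gives
\begin{equation}\label{e.lik}
P^c\bigl(L^pe^{-\Gamma^c}\bigr)\le1,\qquad\text{with }\Gamma^c\le\Gamma .
\end{equation}
Take $Q=P^b$ and $c=a$, and apply H\"older's inequality to \eqref{e.first}. With $z(a)=(|\nabla R_j|(a)-\delta_j(h))_+$ we get
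\begin{equation}\label{e.hold}
P^a\bigl((w_j^a)^q\bigr)\ge\kappa_0^{-q}\,z(a)^q\qquad\text{for every letter }a .
\end{equation}
Integration over $a$ and $x_{<j}$ proves the inequality with $\kappa=\kappa_0$.

It remains to lower the constant when $\rho^pe^\Gamma=1$ and all transition probabilities are at least $c_0>0$. In this case $\rho>0$, and hence $\Gamma>0$. Choose $a\neq b$ such that $\Phi_j/d_j(a,b)$ is the Lipschitz constant of $R_j$. Then $z$ is maximal at both $a$ and $b$. At each site we use that identity in \eqref{e.two} whose last term is smaller, and we let $Q$ use the corresponding kernel. Thus
\[
\Phi_j=Q\Bigl(\Phi_m+\sum_{i>j}\min_{c\in\{a,b\}}(K_i^b-K_i^a)(R_i^c)\Bigr).
\]
Therefore $z(c)\le Q(w_j^c)$ for both $c=a$ and $c=b$.

By non-nullness, $\D(K_i^a\|K_i^b)$ and $\D(K_i^b\|K_i^a)$ are both comparable to the squared Euclidean distance between the two kernels. Hence $\Gamma^a+\Gamma^b/C\le\Gamma$ for some $C=C(p,c_0)$. It follows that $\min(\Gamma^a,\Gamma^b)\le\Gamma-\gamma$, where $\gamma=\Gamma/(1+C)$. So for one $c\in\{a,b\}$ the event $B=\{\Gamma^c\le\Gamma-\gamma\}$ has $Q(B)\ge1/2$. By \eqref{e.lik} and Jensen's inequality,
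\[
e^\Gamma\ge P^c(L^p)+(e^\gamma-1)P^c(L^p\one_B)\ge P^c(L^p)+(e^\gamma-1)2^{-p}.
\]
At this letter, \eqref{e.hold} therefore holds with $\kappa_1=(e^\Gamma-(e^\gamma-1)2^{-p})^{1/p}<\kappa_0$ in place of $\kappa_0$. The letter maximizes $z$ and has probability at least $c_0$. Integration now gives the inequality with $\kappa^{-q}=\kappa_0^{-q}+c_0(\kappa_1^{-q}-\kappa_0^{-q})$, and $\kappa<\kappa_0=1/\rho$.
\end{proof}

\begin{lemm}\label{l.weight}
For all weights $\phi_i\ge0$,
\[
(1-\kappa\rho)\,\|\phi\sigma\|_q\le\|\phi\,\delta(h)\|_q+\kappa\,\Bigl\|\Bigl(\sum_{i>j}|\phi_i-\phi_j|\,\alpha_{ij}\,\sigma_i\Bigr)_j\Bigr\|_q .
\]
The last term is absent if $\phi$ is constant.
\end{lemm}

\begin{proof}
Define $w_j^\phi$ as $w_j$, with $\phi_iR_i$ in place of $R_i$. Fix $x$, letters $y_j\ne x_j$ and real numbers $t_j$. Let $v_i=\sum_{j<i}t_j(K_i(\,\cdot\mid x^{j,y_j})-K_i(\,\cdot\mid x))$. By \eqref{e.rho},
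\[
\sum_iv_i(\phi_iR_i)\le\sum_i\|v_i\|_{K_i(\cdot\mid x)}\,\phi_ir_i(x)\le\rho\,\bigl\|(t_jd_j(x_j,y_j))_j\bigr\|_p\,\|\phi\,r(x)\|_q .
\]
Optimizing over $t$ and $y$ gives $\|w^\phi(x)\|_q\le\rho\|\phi\,r(x)\|_q$ for every $x$. Hence the sequence $(\|w_j^\phi\|_{L^q})_j$ has $\ell^q$ norm at most $\rho\|\phi\sigma\|_q$. Moreover
\[
\phi_jw_j\le w_j^\phi+\sum_{i>j}|\phi_i-\phi_j|\,\alpha_{ij}\,r_i .
\]
The claim follows from Lemma \ref{l.dust} and Minkowski's inequality.
\end{proof}

\subsection{Loss of memory}

\begin{proof}[Proof of Theorem \ref{t.mem}]
The mean $\mathbb P_s(h)$ is multilinear in the kernels $K_i$. Therefore
\begin{equation}\label{e.der}
\Bigl|\frac d{ds}\mathbb P_s(h)\Bigr|=\Bigl|\sum_{i\in\Lambda}\mathbb P_s\Bigl(\frac{dK_i}{ds}(R_i)\Bigr)\Bigr|\le\sum_{i\in\Lambda}e_i\,\sigma_i,
\end{equation}
where $e_i=\sup_x\|f_i(\,\cdot\mid\eta_{<l}\,x)-f_i(\,\cdot\mid\xi_{<l}\,x)\|$.

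\smallskip\noindent
{\bf(i)} We have $e_i\le\var_l(f_i)$, and Lemma \ref{l.weight} gives $\|\sigma\|_q\le\|\delta(h)\|_q/(1-\kappa\rho)$. Apply H\"older's inequality in \eqref{e.der} and integrate over $s$.

\smallskip\noindent
{\bf(ii)} We localize with slowly varying weights, as in the proof of Wiener's lemma by Sj\"ostrand (1995). Let $\eps=1-\kappa\rho$. Choose $M$ such that $\kappa\sum_{k>M}a_k\le\eps/4$. Then choose $\theta>0$ such that $\kappa(e^{\theta M}-1)\sum_ka_k\le\eps/4$. Let
\[
\phi^t_i=e^{-\theta|i-t|},\qquad S_t=\|\phi^t\sigma\|_q .
\]
For $\phi=\phi^t$, the last term in Lemma \ref{l.weight} is at most $\kappa\sum_ka_k\|(\phi^t-\phi^{t+k})\sigma\|_q$. This norm is at most $(e^{\theta M}-1)S_t$ if $k\le M$, and at most $S_t+S_{t+k}$ otherwise. Hence
\[
S_t\le\frac2\eps\sum_k\delta_k(h)e^{-\theta|k-t|}+\sum_kc_kS_{t+k},\qquad c_k=\frac{2\kappa}\eps\,a_k\one_{k>M}.
\]
The sequence $S$ is bounded and $\sum_kc_k\le1/2$. Iteration yields
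\[
\sigma_t\le S_t\le\sum_k\delta_k(h)\,G_{k-t},\qquad G=\frac2\eps\,e^{-\theta|\cdot|}*\sum_{n\ge0}c^{*n}\in\ell^1(\Z).
\]
By continuity, $e_i\le\sum_{j<l}a_{i-j}d_j(\xi_j,\eta_j)$. So \eqref{e.der} gives \eqref{e.mem2} with $\bar a=G*a$. The power-law bound follows from $c^{*n}_u\le n2^{1-n}\sup_{k\ge u/n}c_k$. If $a$ decays exponentially, then $\sum_kc_ke^{\theta'k}<1$ for small $\theta'>0$, and so $\bar a$ decays exponentially.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{t.main}]
The functions in the spaces $\mathcal B(\Lambda)$ determine measures. For two consistent chains $\mu,\nu$ and $h\in\mathcal B(\Lambda)$,
\[
|\mu(h)-\nu(h)|\le\sup_{\xi,\eta}|f_\Lambda h(\xi)-f_\Lambda h(\eta)|.
\]
Fix $h$ and let $l\to-\infty$. In case (a) the bound \eqref{e.mem1} tends to zero by dominated convergence, since $\var_l(f_i)\le2\diam E_i$. In case (b) the bound \eqref{e.mem2} tends to zero.

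In case (c), let $h\in\mathcal B([0,k])$ and let $\bar h$ be the average of its translates by $0,\dots,n-1$. Then $\|\delta(\bar h)\|_q=O(n^{-1/p})$. For stationary $\mu$ and $\nu$, \eqref{e.mem1} gives
\[
|\mu(h)-\nu(h)|^p=|\mu(\bar h)-\nu(\bar h)|^p\le\frac{\rm const}n\sum_{i=0}^{n+k}\var_{-i}(f_0)^p\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}, {\rm(b)}$\Rightarrow${\rm(a)}]
A stationary chain exists by compactness. The sets $\{g_0=0\}$ and $\{g_0=1\}$ are closed. Since $\Gamma_p<\infty$, they are invariant under the change of one letter. Each of them is therefore empty or equal to $\Omega$. So $g_0$ is either constant or uniformly non-null, and Theorem \ref{t.main}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exp}{\rm(a)}]
For $1\le p\le2$ and $t\ge0$ we have $t^p\le t+(p-1)t(t-1)$. Hence $\D\le(p-1)\mathcal D_2$. The $\ell^2$ norm of a column of $J(x)$ is at most its $\ell^p$ norm, which is at most $\rho_p$. By \eqref{e.binary}, $\Gamma_p/p\le\rho_p^2/(qc)$.
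\end{proof}

\section{Proofs on optimality}

In this section $1<p<\infty$ and $\Omega=\{0,1\}^\Z$. A subscript on a function denotes a translate: $\phi_i(x)=\phi((x_{i+k})_k)$. A stationary LIS is identified with its \emph{kernel} $g=g_0$. A \emph{local kernel} depends on finitely many sites and takes values in $]0,1[$. It has a unique stationary chain, which is a mixing Markov chain.

We write $\partial_j\phi(x)=\phi(x^{j,1})-\phi(x^{j,0})$ and
\[
\rho(\phi)=\sup_x\bigl\|(\partial_j\phi_i(x))_{i,j}\bigr\|_{\ell^p\to\ell^p},\qquad|\phi|_1=\|\delta(\phi)\|_1,\qquad|\phi|_2=\|\delta(\phi)\|_2 .
\]
These seminorms are lower semicontinuous under uniform convergence, and $\rho(\phi)\le|\phi|_1$. For local $\phi$ we put $\partial_*\phi=\sum_i\partial_0\phi_i$. If $x^j$ denotes $x$ flipped at $j$, then
\begin{equation}\label{e.prod}
\partial_j(\phi\psi)(x)=\phi(x)\,\partial_j\psi(x)+\psi(x^j)\,\partial_j\phi(x).
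\end{equation}

\subsection{From a large response to a phase transition}

Let $g^0$ be a local kernel with stationary chain $\mu$. The \emph{response} of a local function $F$ is
\begin{equation}\label{e.resp}
r=\sum_{t\in\Z}\partial_0\,\mu(F_t\mid\F_{\le0}).
\end{equation}
The series converges geometrically, and $r$ is local and $\F_{<0}$-measurable.

\begin{prop}[Amplification]\label{p.amp}
Suppose that $r\not\equiv0$. For every $\eps>0$ there is a continuous non-null kernel $g$ with several stationary chains, such that $\|g-g^0\|_\infty\le\eps$ and
\[
\Gamma_p(g)\le\Gamma_p(g^0)+\eps,\qquad\rho(g)\le\rho(g^0)+\frac{\|\partial_*F\|_{L^q(\mu)}}{\|r\|_{L^q(\mu)}}+\eps .
\]
\end{prop}

We begin by replacing $F$ with a martingale difference. Translate $F$ so that it is $\F_{\le0}$-measurable, and let
\[
u=\sum_{t\ge0}\bigl(\mu(F_t\mid\F_{\le0})-\mu(F)\bigr),\qquad\bar u=\mu(u\mid\F_{<0}).
\]
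Then $u-\bar u=r\,(x_0-g^0)$ and $u-\bar u_1=F-\mu(F)$. Hence $\partial_*F=\partial_*(r\,(x_0-g^0))$. Adding a small constant to $r$ changes the last expression, and the norm of $r$, arbitrarily little. We may thus assume that $r$ vanishes nowhere and that $F=r\,(x_0-g^0)$.

The function $r$ is now fixed. The \emph{residual} of a local kernel $g$ is $y=r\,(x_0-g)$. Let $\M(g,b)$ be the set of stationary measures $\nu$ such that $|\nu(y\mid\F_{<0})|\le b$ almost surely. These sets are compact. As $b\downarrow0$ they decrease to the stationary chain of $g$. For $n$ a power of two, let
\[
A\phi=\frac1n\sum_{i=1}^n\phi_{-i},\qquad A^*\phi=\frac1n\sum_{i=1}^n\phi_i .
\]

\begin{lemm}\label{l.lln}
If $\phi$ is local and $\nu(\phi)\le c$ for all $\nu\in\M(g,b)$, then $\nu((A\phi-c)_+)\to0$ as $n\to\infty$, uniformly on $\M(g,b)$.
\end{lemm}

\begin{proof}
The event $B=\{\limsup A\phi>c\}$ is invariant and belongs to $\F_{<0}$. If $\nu(B)>0$, then $\nu(\,\cdot\mid B)\in\M(g,b)$, while $\nu(\phi\mid B)>c$ by the ergodic theorem. So $\nu(B)=0$, and the convergence holds for each $\nu$. By convexity, $\nu((A\phi-c)_+)$ does not increase when $n$ is doubled. Dini's theorem gives the uniformity.
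\end{proof}

The kernel of the proposition is built by repeating one \emph{feedback step}. Its data are:
\begin{itemize}
\item a local kernel $g$ with residual $y$;
\item a local $\F_{<0}$-measurable function $v$ such that $\omega:=rv\ge0$;
\item a local function $H\ge|\partial_*y|^q$, and an $\F_{\le0}$-measurable translate $\tilde H$ of it;
\item numbers $\ell\ge0$, $\zeta>0$, $0<b'<b$ and $0<s<1$.
\end{itemize}
Let $[\,\cdot\,]_b$ denote the projection of the real line on $[-b,b]$, and define
\begin{gather*}
U=Ay,\qquad z=\zeta^{-1}\max\bigl(|A\omega-1|,\,A\tilde H-\ell\bigr),\qquad\chi=\min\bigl(1,(4-z)_+\bigr),\\
\Theta=s\,\chi\,[U]_b,\qquad\beta=\min\Bigl(1,\ (z-1)_++\frac{2(|U|-b')_+}{b-b'}\Bigr).
\end{gather*}
The new kernel is $g'=g+v\Theta$, and its residual is $y'=y-\omega\Theta$. The cutoff $\chi$ switches the feedback off at atypical configurations. Where $\beta<1$, the feedback is linear: $\Theta=sU$.

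\begin{lemm}[Feedback step]\label{l.step}
As $n\to\infty$, uniformly in the configuration,
\begin{align}
A^*(\omega\chi)&\le1+4\zeta+o(1),\label{e.s0}\\
\rho(v\Theta)&\le(\ell+4\zeta)^{1/q}\,\|A^*(|v|^p\chi)\|_\infty^{1/p}+b|v|_1+b\|v\|_\infty\frac{|\omega|_1+|H|_1}\zeta+o(1),\label{e.s1}\\
|v\Theta|_2&\le b|v|_1+o(1),\label{e.s2}\\
|\partial_*y'|&\le|y|_1\,|1-sA^*\omega|+C\,A^*\beta+b|\omega|_1+o(1).\label{e.s3}
\end{align}
The constant $C$ and the seminorm $|\beta|_1$ are bounded independently of $s$ and $n$.
\end{lemm}

\begin{proof}
Let $i$ be the last site of $[1,n]$ with $\chi_i>0$, if there is one. Then $(A\omega)_i\le1+4\zeta$, and this average covers $[1,i-1]$. This proves \eqref{e.s0}.

For local $\phi$ we have $|A\phi|_1\le|\phi|_1$ and $\delta_j(A\phi)\le|\phi|_1/n$. This gives the bound on $|\beta|_1$, and $|\chi|_1\le(|\omega|_1+|H|_1)/\zeta$. It also shows that $\partial_jU_i$ and $\partial_j\Theta_i$ are $O(1/n)$, uniformly in $s$. They vanish unless $1\le i-j\le n+O(1)$, so \eqref{e.s2} follows. Except for a bounded number of values of $i-j$,
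\begin{equation}\label{e.dU}
\partial_jU_i=n^{-1}(\partial_*y)_j\,\one_{i-n\le j<i}.
\end{equation}

We expand $\partial_j(v_i\Theta_i)$ by \eqref{e.prod}. The terms in which $v$ or $\chi$ is differentiated give the second and third terms of \eqref{e.s1}. Up to a matrix of norm $O(1/n)$, the remaining term is dominated entrywise by
\[
M_{ij}=|v_i|\,\chi_i\,n^{-1}|(\partial_*y)_j|\,\one_{i-n\le j<i}.
\]
If $\chi_i>0$, then $(AH)_i\le\ell+4\zeta+o(1)$. H\"older's inequality gives
\[
|(Mt)_i|^p\le(\ell+4\zeta+o(1))^{p/q}\,|v_i|^p\chi_i\ \frac1n\sum_{j=i-n}^{i-1}|t_j|^p .
\]
Summing over $i$ proves \eqref{e.s1}.

Finally, by \eqref{e.prod}, $\partial_*(\omega\Theta)$ differs from $\sum_i\omega_i\partial_0\Theta_i$ by at most $b|\omega|_1$. If $\beta_i<1$, then $z_i<2$ and $|U_i|<(b+b')/2$. For large $n$ this implies $\partial_0\Theta_i=s\,\partial_0U_i$. So in all cases $|\partial_0\Theta_i-s\,\partial_0U_i|\le{\rm const}\cdot\beta_i/n$. Together with \eqref{e.dU}, this gives \eqref{e.s3}.
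\end{proof}

\begin{proof}[Proof of Proposition \ref{p.amp}]
It suffices to obtain the bounds with $O(\eps)$ in place of $\eps$, for small $\eps$. Let $\eps_k=2^{-k}\eps$. We construct local kernels $g^k$, with residuals $y^k$. They all lie within $O(\eps)$ of $g^0$, and so stay away from $0$ and $1$.

\smallskip\noindent\emph{1st stage: an almost critical feedback.}
Apply the step to $g^0$ with
\[
v=\frac{{\rm sgn}(r)\,|r|^{q-1}}{\mu(|r|^q)},\qquad H=|\partial_*F|^q,\qquad\ell=\mu(H),\qquad s=\frac1{1+5\zeta},\qquad b'=\frac b2 .
\]
Then $\mu(\omega)=1$ and $|v|^p=\omega/\|r\|_{L^q(\mu)}^p$. Call the new kernel $g^1$ and its stationary chain $\mu^1$. Note that $\mu^1\in\M(g^0,b\|\omega\|_\infty)$. Given $\zeta$, take $b$ so small that $|\nu(\omega)-1|\le\zeta$ and $\nu(H)\le\ell+\zeta$ on this set. By Lemma \ref{l.lln}, $\mu^1((z-1)_+)\to0$.

We have $U=Ay^1+A(\omega\Theta)$. Under $\mu^1$ the $y^1_i$ are bounded martingale differences, so $\mu^1(|Ay^1|)\to0$. By stationarity and \eqref{e.s0},
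\[
\mu^1(\omega|\Theta|)\le s\,\mu^1(\omega\chi|U|)\le s\,\mu^1\bigl(A^*(\omega\chi)\,\omega|\Theta|\bigr)+o(1)\le\frac{1+4\zeta}{1+5\zeta}\,\mu^1(\omega|\Theta|)+o(1).
\]
Hence $\omega\Theta$, $U$ and $\beta$ tend to zero in $L^1(\mu^1)$. By \eqref{e.s3},
\[
\|\partial_*y^1\|_{L^q(\mu^1)}\le6\zeta|y^0|_1+b|\omega|_1+o(1).
\]
We choose $\zeta$ small, then $b$ small, then $n$ large. By \eqref{e.s0}--\eqref{e.s2} we obtain
\[
\rho(g^1-g^0)\le\frac{\|\partial_*F\|_{L^q(\mu)}}{\|r\|_{L^q(\mu)}}+\eps,\qquad\|g^1-g^0\|_\infty+|g^1-g^0|_2\le\eps,
\]
and $\|\partial_*y^1\|_{L^q(\mu^1)}<\eps_1$.

\smallskip\noindent\emph{2nd stage: the larger scales.}
We construct $g^k$, local functions $H^k$ and numbers $b_k>0$ such that
\begin{equation}\label{e.ind}
H^k\ge|\partial_*y^k|^q,\qquad\sup_{\nu\in\M(g^k,b_k)}\nu(H^k)\le\eps_k^q,\qquad b_k\bigl(1+\eps_k^{-q}|H^k|_1\bigr)\le\eps_k .
\end{equation}
For $k=1$ we take $H^1=|\partial_*y^1|^q$ and $b_1$ small. Given stage $k$, let $g^{k+1}$ be the result of the step applied to $g^k$ with
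\[
v=1/r,\qquad H=H^k,\qquad\ell=0,\qquad\zeta=\eps_k^q,\qquad b=b_k,\qquad b'=(1-\eps_k)b_k .
\]
Now $\omega=1$. Set $b_{k+1}=(1-s)b'$ and $H^{k+1}=\bigl(C'(1-s+A^*\beta)\bigr)^q$, where $C'=C+|y^k|_1+1$. Both $C'$ and $|H^{k+1}|_1$ are bounded independently of $s$ and $n$. So we can fix $s$ close enough to $1$ that $C'(1-s)<\eps_{k+1}$ and that the third condition in \eqref{e.ind} holds at stage $k+1$ for all $n$. The first condition holds for large $n$ by \eqref{e.s3}.

To check the second, let $\nu\in\M(g^{k+1},b_{k+1})$ and $S=\nu(y^k\mid\F_{<0})$. Since $y^k=y^{k+1}+\Theta$,
\[
|S|\le s\min(|U|,b)+(1-s)b'\le b .
\]
Thus $\M(g^{k+1},b_{k+1})\subset\M(g^k,b_k)$, and Lemma \ref{l.lln} gives $\nu((z-1)_+)\to0$. The same inequality shows that $(|S|-b')_+\le s(|U|-b')_+$. As $U-AS$ is an average of bounded martingale differences,
\[
\nu\bigl((|U|-b')_+\bigr)\le s\,\nu\bigl((|U|-b')_+\bigr)+O(n^{-1/2}).
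\]
Hence $\nu(\beta)\to0$, uniformly in $\nu$. This yields the second condition for large $n$.

It also yields $\nu(\Theta)=s\,\nu(U)+o(1)$, that is, $\nu(y^{k+1})=(1-s)\nu(y^k)+o(1)$. We divide by $(1-s)b_k$ and use $|\nu(y^{k+1})|\le b_{k+1}$. For large $n$ we find
\begin{equation}\label{e.mean}
\Bigl|\frac{\nu(y^k)}{b_k}-\frac{\nu(y^{k+1})}{b_{k+1}}\Bigr|\le2\eps_k\qquad\text{for all }\nu\in\M(g^{k+1},b_{k+1}).
\end{equation}
By \eqref{e.s1}, \eqref{e.s2} and \eqref{e.ind}, for large $n$ the difference $g^{k+1}-g^k$ is $O(\eps_k)$ in $\|\cdot\|_\infty$, in $|\cdot|_2$ and in $\rho$. The implied constants depend only on $r$ and $p$.

\smallskip\noindent\emph{3rd stage: the limit.}
The $g^k$ converge uniformly to a continuous kernel $g$ that satisfies the bound on $\rho(g)$. Moreover $\|g-g^0\|_\infty+|g-g^0|_2=O(\eps)$. In \eqref{e.gamma}, the finitely many terms with $i-j$ within the range of $g^0$ change by $O(\eps)$. The other terms add up to $O(|g-g^0|_2^2)$. So $\Gamma_p(g)\le\Gamma_p(g^0)+O(\eps)$.

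Let $\nu_k^\pm$ be the stationary chain of $g^k\pm b_k/r$. It belongs to $\M(g^k,b_k)$ and satisfies $\nu_k^\pm(y^k)=\pm b_k$. By \eqref{e.mean} and the nesting of the sets $\M$,
\[
|\nu_k^\pm(y^1)/b_1\mp1|\le2\eps<1 .
\]
The kernels $g^k\pm b_k/r$ converge uniformly to $g$. Limit points of $\nu_k^+$ and of $\nu_k^-$ are therefore two distinct stationary chains of $g$.
\end{proof}

\subsection{The threshold}

We need a local kernel for which H\"older's inequality in Lemma \ref{l.dust} is almost an equality. In the kernel below, a very rare letter raises the probabilities of the next $N$ letters. The function $F$ weighs this event by a power of the resulting likelihood ratio.

\begin{proof}[Proof of Theorem \ref{t.sharp}, {\rm(a)}$\Rightarrow${\rm(b)}]
Suppose that $\rho^pe^\Gamma>1$. Choose an integer $N$ and $\gamma>0$ such that $N\gamma<\Gamma$ and $(1+\gamma)^{-N/p}<\rho$. Fix $\lambda\in\,]1,q[$ and an integer $K\ge2$ such that $\lambda^{K-2}>K+Np$.

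Let $m=4K(N+1)$. Let $W$ be the word on $[-m,-1]$ whose ones are at the sites $-(2k-1)(N+1)$, $1\le k\le K$. Let $\dd(x)$ be the Hamming distance between $x_{-m}^{-1}$ and $W$. We say that the site $t$ \emph{fires} if $\dd_t=0$ and $x_t=1$. The word has three properties.
\begin{enumerate}[(W1)]
\item Two occurrences of $W1$ never overlap, because its initial run of zeros is longer than all the others.
\item If $\dd_0=0$, then $\dd_t\ge K$ for $1\le t\le N$, because the ones of $W$ lie at multiples of $N+1$.
\item If $W$ is preceded by $m$ zeros, then $\dd_t\ge K$ at each site $t$ carrying a one of $W$, because a sum of two odd numbers is even.
\end{enumerate}
For small $\tau>0$ let $\tau'=\gamma^{1/p}\tau^{1/q}$ and
\[
g^0=\begin{cases}\tau'&\text{if one of the sites }-N,\dots,-1\text{ fires},\\
\tau^{e},\quad e=\lambda^{(K-1-\dd)_+},&\text{otherwise.}\end{cases}
\]
All limits below are taken as $\tau\to0$. The range of $g^0$ is at most $m+N$, so $\rho(g^0)\to0$.

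\smallskip\noindent\emph{The divergence.}
For Bernoulli laws with small parameters $a'$ and $a$, we have $\D(a'\|a)=a'^pa^{1-p}+o(1)$. Compare the values of $g^0_i$ before and after a flip. If both come from the second line, the two exponents differ by a factor at most $\lambda$. The divergence then tends to zero, because $p>\lambda(p-1)$. Otherwise, by (W2), both values belong to $\{\tau,\tau'\}$. The divergence tends to $\gamma$ if the flip raises $\tau$ to $\tau'$, and to zero in the other cases. By (W1), a flip creates at most one firing site. Hence $\limsup\Gamma_p(g^0)\le N\gamma<\Gamma$.

\smallskip\noindent\emph{The function $F$.}
Suppose that $\dd_0=0$. Then no site of $[-N,N]\setminus\{0\}$ fires. Given $\F_{\le 0}$, the letters $x_1,\dots,x_N$ are thus independent, with parameter $\tau'$ if $x_0=1$ and $\tau$ if $x_0=0$. Let $L(x_1,\dots,x_N)\le\tau^{-N}$ be the density of the first law with respect to the second. Let $Z$ be the mean of $L^p$ under the second law, which is also the mean of $L^{p-1}$ under the first. Then $Z\to(1+\gamma)^N$. We take
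\[
F=\one_{\{0\text{ fires}\}}\,L^{p-1}.
\]
By (W3), $\pi:=\mu(\dd_0=0)\ge{\rm const}\cdot\tau^K$.

Let $B$ be the event that $\dd_t\le1$ and $x_t=1$ for some $t\in[-N,m]$. By (W2), $\mu(B)=O(\tau^{\lambda^{K-2}})$. Outside $B$ we have $\partial_*F=\one_{\{\dd_0=0,\,x_0=0\}}L^{p-1}$. Everywhere $|\partial_*F|^q=O(\tau^{-Np})$. By the choice of $K$,
\[
\mu(|\partial_*F|^q)\le(1+o(1))\,\pi Z .
\]

\smallskip\noindent\emph{The response.}
On $\{\dd_0=0\}$, the term $t=0$ of \eqref{e.resp} equals $Z$ and the terms $t<0$ vanish. For $t>0$ we use $\mu(F_t\mid\F_{<t})=Z\tau^{\lambda^{K-1}}\one_{\dd_t=0}$. From any past, the next $m+N$ letters are all zero with probability at least $1/2$. So the chain forgets its past geometrically, uniformly in $\tau$, and the terms $t>0$ add up to $o(1)$. Therefore $\|r\|_{L^q(\mu)}\ge(1-o(1))\,\pi^{1/q}Z$, and
\[
\limsup\frac{\|\partial_*F\|_{L^q(\mu)}}{\|r\|_{L^q(\mu)}}\le(1+\gamma)^{-N/p}<\rho .
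\]
For small $\tau$, Proposition \ref{p.amp} gives a kernel that violates (a).
\end{proof}

\subsection{Exponents larger than two}

For $p>2$, a long and weakly biased stretch can be statistically visible and yet have a small $\ell^p$ norm. We let a rare word trigger such a stretch.

\begin{proof}[Proof of Theorem \ref{t.exp}{\rm(b)}]
Fix an integer $c$ with $c(\frac12-\frac1p)>2$. Let $m\to\infty$, and put
\[
N=m^c,\qquad\theta=mN^{-1/2},\qquad k=\lceil\log_4(4N)\rceil .
\]
Choose a word $W$ of length $m$ that, for each $1\le l\le m/2$, disagrees with its shift by $l$ at more than $2k$ places of the overlap. A uniformly random word has this property with probability tending to one. Exchanging the letters if necessary, we assume that $W$ ends with $1$. Let $\dd$ now be the Hamming distance between $x_{-m+1}^0$ and $W$, and set
\[
Y=\sum_{t=-N}^{-1}4^{-\dd_t},\qquad g^0=\tfrac12+\theta\min\bigl(1,(2Y-1)_+\bigr).
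\]
Each term of $Y$ depends on $m$ sites, and a flip changes it by a factor at most $4$. If $Y\ge4$, no flip changes $g^0$. So the absolute row sums of $J$ are at most $24m\theta$. Its absolute column sums are at most $(N+m)\theta$. By the Schur test, $\rho(g^0)=O(m\theta N^{1/p})\to0$.

The function $F$ counts biased stretches without looking for the word:
\[
T=\one\Bigl\{\sum_{i=1}^N(x_i-\tfrac12)\ge\theta N/2\Bigr\},\qquad F=T\prod_{l=1}^{2N}(1-T_{-l}).
\]
Let $G$ be the event that at most one $t\in[-10N,10N]$ has $\dd_t\le k$, and that $|\sum_{i=t+1}^{t+N}(x_i-g_i^0)|\le\theta N/4$ for every $t$ in this interval. Two sites with $\dd_t\le k$ are more than $m/2$ apart. They leave at most $(m+1)^{2k}$ possibilities for the letters on a set of at least $3m/2$ sites. Together with Azuma's inequality, this gives $\mu(G^c)\le2^{-3m/2+o(m)}$.

Let $x\in G$, and let $t_0$ be the site of $[-10N,10N]$ with $\dd_{t_0}=0$, if there is one. For $|i|\le9N$ we have $g^0_i=\frac12+\theta\one_{t_0<i\le t_0+N}$. The following facts then hold both for $x$ and for $x$ flipped at $0$.
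\begin{itemize}
\item For $|t|\le8N$, $T_t=0$ unless $|t-t_0|<N$, and $T_t=1$ if $t=t_0$.
\item If $|t_0|<3N$, then $\sum_{|t|\le6N}F_t=1$. Otherwise $F_t=0$ for $|t|\le2N$.
\end{itemize}
Only the $F_t$ with $|t|\le2N$ depend on $x_0$. So $\partial_*F=0$ on $G$, and
\[
\mu(|\partial_*F|^q)\le2^{-3m/2+o(m)} .
\]

Let $B$ be the event that $x_{-m+1}^{-1}$ consists of the first $m-1$ letters of $W$. Then $\mu(B)=2^{-m+o(m)}$, and on $B\cap G$ we have $\sum_{|t|\le6N}F_t=x_0$. Thus the terms $|t|\le6N$ of \eqref{e.resp} contribute $1+o(1)$ to $\mu(r\mid B)$. The terms $t<-6N$ vanish.

Consider the terms $t>6N$. The event $T_t=1$ requires either a martingale deviation of size $\theta N/2$, or a site $t'$ with $|t'-t|\le N$ and $\dd_{t'}\le k$. So $\mu(F_t\mid\F_{\le t-4N})\le2^{-m+o(m)}$ everywhere. Likewise, from any past before $0$, we have $g_i^0=\frac12$ on $[N+m,3N]$ with probability $1-o(1)$. This interval is longer than the range of $g^0$. The dependence on the past is therefore at least halved every $3N+1$ steps, and these terms add up to $O(N2^{-m+o(m)})$.

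We conclude that $\mu(r\mid B)\to1$ and $\mu(|r|^q)\ge2^{-m+o(m)}$. The ratio in Proposition \ref{p.amp} tends to zero, and the proposition gives the result.
\end{proof}

\subsection{Non-stationary chains}

\begin{proof}[Proof of Theorem \ref{t.nonstat}]
Let $\eta_k=2^{-k}\eta_0$, with $\eta_0>0$ small. We construct local kernels $g^k$, integers $T_k$ and real sequences $u^k$, supported in $[-T_k,0]$ and bounded by $\eta_k$, with the following property.
\begin{quote}
$(*)$ If the letters from $-T_k$ onwards are drawn with probabilities $g_i^k+u_i^k$, then for every past $x_0=1$ with probability larger than $\frac12+\frac{\eta_0}2$.
\end{quote}
As $g^k$ is local, this strict inequality is uniform in the past. We start from $g^0=\frac12$, $T_0=0$ and $u_0^0=\eta_0$.

Fix signs $s_l=\pm1$ such that, as $N\to\infty$,
\[
\sup_\theta\Bigl|\sum_{l=1}^Ns_le^{\mathrm il\theta}\Bigr|=o(N),\qquad\sum_{l=1}^Ns_ls_{l+t}=o(N)\quad\text{for each }t\ge1 .
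\]
Almost every sequence of independent fair signs has these properties. Given stage $k$, write $T=T_k$. Choose a smooth compactly supported function $\Psi$ on $\mathbb R^{\{0,\dots,T\}}$, bounded by $\eta_k$, that vanishes near the origin and equals $u^k_{-t}$ near the $t$-th unit vector. Define
\[
Z=\frac1{\eta_{k+1}N}\sum_{l=1}^Ns_l\,\bigl(x_{-T-l}-g^k_{-T-l}\bigr),\qquad\Theta=\Psi(Z_0,\dots,Z_T),\qquad g^{k+1}=g^k+\Theta .
\]
Let $T_{k+1}=T+N$. Let $u^{k+1}_{-T-l}=\eta_{k+1}s_l$ for $1\le l\le N$, and $u^{k+1}_i=0$ elsewhere.

Convolution with $(s_l/N)_{l\le N}$ has norm $o(1)$ on $\ell^2$, and norm $1$ on $\ell^1$ and $\ell^\infty$. By interpolation its norm on $\ell^p$ is $o(1)$, so $\rho(Z)\to0$. Also $|Z|_2^2=O(1/N)$. Taylor's formula gives
\[
\rho(\Theta)=O\bigl(\rho(Z)+|Z|_2^2\bigr)\to0,\qquad|\Theta|_2\to0 .
\]
The $\ell^2$ bound also shows that $\sum_{i\in I}Z_i^2=o(N)$, uniformly over configurations and over intervals $I$ of length $N$. Hence
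\begin{equation}\label{e.sparse}
\sum_{i\in I}|\Theta_i|=o(N).
\end{equation}

Now draw the letters with probabilities $g_i^{k+1}+u_i^{k+1}$. For $i\ge-T_{k+1}$, $x_i-g_i^k$ equals $u_i^{k+1}+\Theta_i$ plus a bounded martingale difference. By \eqref{e.sparse} and the choice of the signs, $Z_t\to\one_{t=0}$ in probability for $|t|\le T$, uniformly in the past. The letters in $[-T,0]$ affect these $Z_t$ only by $O(1/N)$. So, with probability tending to one, the letters before $-T$ ensure that $\Theta_i=u_i^k$ on $[-T,0]$ for every continuation. Thus $(*)$ holds at stage $k+1$ for large $N$.

The $g^k$ converge uniformly to a continuous kernel $g$ with $|g-\frac12|\le2\eta_0$. If $N$ is large enough at each stage, then $\rho(g)\le\eps$ and $\Gamma_p(g)=O(|g|_2^2)$ is at most $\eps$. By \eqref{e.sparse} we can also ensure that $\nu(g)<\frac12+\frac{\eta_0}2$ for every stationary measure $\nu$. On the other hand, any limit point of the laws in $(*)$ is consistent with $g$ and gives $\{x_0=1\}$ probability at least $\frac12+\frac{\eta_0}2$. It is therefore not stationary.
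\end{proof}

\end{document}
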